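\documentclass[10pt,fleqn]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\dy}{\partial}
\newcommand{\ddt}[1]{\frac{\mathrm{d}{#1}}{\mathrm{d}t}}
\newcommand{\Zahl}{\mathbb{Z}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gb}{\nabla}
\newcommand{\w}{\omega}
\newcommand{\ws}{\omega^\sharp}
\newcommand{\Dom}{\mathscr{M}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\Hr}{\mathcal{H}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\Proj}{\mathsf{P}}
\newcommand{\Cut}{\mathsf{X}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\scc}{\mathsf{c}}
\newcommand{\ngl}{\mathsf{o}}
\newcommand{\WA}{\mathsf{A}}
\DeclareMathOperator{\re}{Re}
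\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Rossby triads and determining modes and nodes]%
{Rossby triads and the number of\\ determining modes and nodes on the $\beta$-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We bound the number of determining modes and nodes of the 2d Navier--Stokes equations on the periodic $\beta$-plane in terms of the Grashof number $\Gr$ and of $\beta$ alone.
The force need only be bounded in $L^2$, and may depend arbitrarily on time.
Our bound improves on the classical $c\,\Gr$ when $\beta\gg\Gr^{3/2}\log^6\Gr$, and reduces to $c\,\Gr^{2/3}$, with no logarithm, when $\beta\ge\Gr^{7/3}\log^3\Gr$.
The order $\Gr^{2/3}$ is optimal, however large $\beta$ is.
For steady forces, no modes or nodes are needed once $\beta\ge c\,\Gr^2\log\Gr$.
The main tool is a convolution estimate for near-resonant Rossby triads, which follows from an algebraic identity for the dispersion relation.
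\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Differential rotation turns the Fourier modes of a two-dimensional flow into Rossby waves, which interact efficiently only in nearly resonant triads.
A rapidly rotating flow should therefore have fewer degrees of freedom than a non-rotating one driven equally hard.
Without rotation, Jones and Titi \cite{JT} bounded the number of determining modes and nodes by a multiple of the Grashof number $\Gr$, for every force bounded in $L^2$.

Earlier work on the $\beta$-plane uses the fact that a smooth steady force cannot excite fast waves, so that the flow becomes nearly zonal.
This was proved by Al-Jaboori and Wirosoetisno \cite{AW}, who deduced that the attractor is a point for large $\beta$.
For smooth forces of fixed shape, Farhat, Kumar and Martinez \cite{FKM} showed that $\beta\ge c\,\Gr^{9/2}(\log\Gr)^{1/2}$ suffices for this, and estimated the dimension of the attractor for $\beta\ge c\,\Gr^{5/2}$.
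The closest work to ours is that of Miyajima and Wirosoetisno \cite{MW}.
Under further conditions on the zonal part of the force, they obtained about $\Gr^{1/2}+(M_0/\beta)^{1/2}$ determining modes and $\Gr^{2/3}+(M_0/\beta)^{1/2}$ determining nodes, where $M_0\ge c\,\Gr^4$ involves three derivatives of the force.

Here we return to the generality of \cite{JT}.
The force may then resonate with the waves, and the flow need not be nearly zonal.
We show that rotation still reduces the number of determining modes and nodes, because near-resonant triads are sparse, and we find the exact order of the bound for fast rotation.
It is $\Gr^{2/3}$ for general forces.
For steady forces it is zero as soon as $\beta\ge c\,\Gr^2\log\Gr$, with no condition on smoothness or on the zonal part.

We have not found the exact order for every $\beta$.
In particular, we do not claim that our thresholds for $\beta$, or our bounds at intermediate rotation rates, are optimal.

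\medskip\hbox to\hsize{\qquad\hrulefill\qquad}\medskip

We choose units in which the viscosity is $1$ and the periodic domain is $\Dom=[0,2\pi]\times[-\pi,\pi]$.
The vorticity equation is then
\begin{equation}\label{q:dwdt}
   \dy_t\w+\dy(\psi,\w)+\beta\,\dy_x\psi=\Delta\w+f .
\end{equation}
Here $\w$ and $\psi=\Delta^{-1}\w$ have zero mean, $v=\gb^\perp\psi=(-\dy_y\psi,\dy_x\psi)$ is the velocity, $\dy(\psi,\w)=v\cdot\gb\w$ is the Jacobian, and $f=\gb^\perp\!\cdot f_v$.
Our $\beta>0$ is the quantity $1/(\eps\nu_0)$ of \cite{MW}.
It is customary to take $\w$ and $f$ odd in $y$.
Our upper bounds do not need this symmetry, and our example has it.

Integrals over $\Dom$ are taken with the measure of total mass one.
We write $g=\sum_k g_k\,\ex^{\im(k_1x+k_2y)}$, denote the $L^2$ norm by $|g|$, and put
\[
   |\gb^sg|^2:=\sum_{k\ne0}|k|^{2s}|g_k|^2,\qquad |g|_\WA:=\sum_k|g_k| .
\]
The projection onto $|k|\le\kappa$ is $\Proj_\kappa$.
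Unless stated otherwise, constants $c$ and $c_i$ are absolute, and $A\lesssim B$ means $A\le cB$.

Our only standing assumption on the force is that it is measurable in time with
\begin{equation}\label{q:gr}
   |f_v(t)|\le\Gr\quad\text{for almost all }t>0,
\end{equation}
where $\Gr\ge3$.
For $v(0)\in L^2$, equation \eqref{q:dwdt} has a unique global solution, and $\w\in C_tL^2\cap L^2_{t,\mathrm{loc}}H^1$ for $t>0$.
The $\beta$ term drops out of the enstrophy balance, which gives $\ddt{}|\w|^2+|\gb\w|^2\le\Gr^2$.
Hence, for all large $t$,
\begin{equation}\label{q:apri}
   |\w(t)|\le2\Gr,\qquad \int_t^{t+1}|\gb\w|^2\,\mathrm{d}\tau\le5\Gr^2 .
\end{equation}

\section{Background and Main Results}\label{s:results}

Let $\w$ and $\ws$ be two solutions of \eqref{q:dwdt} with the same force, and set
\[
   \theta:=\w-\ws,\qquad \phi:=\Delta^{-1}\theta,\qquad u:=\gb^\perp\phi=v-v^\sharp .
\]
Then
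\begin{equation}\label{q:diff}
   \dy_t\theta+v^\sharp\cdot\gb\theta+u\cdot\gb\w+\beta\,\dy_x\phi=\Delta\theta .
\end{equation}
As in Foias and Prodi \cite{FP}, the modes $|k|\le\kappa$ are called \emph{determining} if, for every such pair, $|\Proj_\kappa\theta(t)|\to0$ implies $|\theta(t)|\to0$ as $t\to\infty$.
Their number is of order $\kappa^2$.

Determining nodes go back to Foias and Temam \cite{FT}.
Divide $\Dom$ into $N=n^2$ equal squares, and choose points $x_i$ and $x_i'$ in the $i$th square.
We call this an \emph{array of $N$ nodes}.
It is determining if
\[
   u_1(x_i,t)\to0\ \text{ and }\ u_2(x_i',t)\to0\ \text{ for all }i
   \qquad\text{imply}\qquad|\theta(t)|\to0 .
\]
The point values are defined for almost all $t$, and the limits are taken through these times.
The usual case is $x_i=x_i'$, but staggered grids are also allowed.
We sample the velocity, as is done in \cite{JT} and in the proof in \cite[\S4]{MW}.

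The classical bounds, whose proofs do not see $\beta$, are the following.

\begin{theorem}[\cite{JT}]\label{t:jt}
Under \eqref{q:gr}, the modes $|k|\le\kappa$ are determining if $\kappa^2\ge c\,\Gr$, and a uniform grid of $N$ nodes is determining if $N\ge c\,\Gr$.
\end{theorem}

We quote the results of \cite{MW} in the case with the smallest powers of $\Gr$.
They also treat zonal forces with exponential or algebraic decay.

\begin{theorem}[\cite{MW}]\label{t:mw}
Let $f\in H^2$ be steady, and let its $x$-average contain only wavenumbers up to $\kappa_f$.
Put $\Gr=|f_v|$ and $M_0=c\,|\gb^2f_v|\,|\gb^3f_v|\,(1+\Gr^2)$.
For $\beta$ large enough, the modes $|k|\le\kappa$, respectively a uniform grid of $N$ nodes, are determining if
\[
   \kappa^2\ge c\max\bigl\{(M_0/\beta)^{1/2},\,\kappa_f^{3/4}\Gr^{1/2}\bigr\},\qquad
   N\ge c\max\bigl\{(M_0/\beta)^{1/2},\,\kappa_f^{1/3}\Gr^{2/3}\bigr\}.
\]
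\end{theorem}

To state our main result, let $\Hr:=\Gr\log\Gr$ and
\begin{equation}\label{q:N}
   \Nb(\Gr,\beta):=\Gr^{2/3}+\min\Bigl\{\Gr,\ \Bigl(\frac{\Hr^6}{\beta}\Bigr)^{2/9},\ \frac{\Hr^3}{\beta}\Bigr\}.
\end{equation}

\begin{theorem}\label{t:main}
There is a constant $c_1$ such that, for every $\beta>0$ and every force satisfying \eqref{q:gr},

\noindent{\rm(a)} the modes $|k|\le\kappa$ are determining if $\kappa^2\ge c_1\,\Nb(\Gr,\beta)$;

\noindent{\rm(b)} every array of $N$ nodes is determining if $N\ge c_1\,\Nb(\Gr,\beta)$.
\end{theorem}

\noindent
The bound is of smaller order than $\Gr$ when $\beta\gg\Gr^{3/2}\log^6\Gr$, whereas Theorem~\ref{t:mw} gives no gain unless $\beta\gg\Gr^2$.
Heuristically, $\beta=\Gr^{3/2}$ is the point at which the Rossby frequency $\beta/\kappa$ overtakes the viscous rate $\kappa^2$ at $\kappa=\Gr^{1/2}$.
One also has $\Nb\lesssim\Gr^{2/3}+(\Gr^4/\beta)^{1/2}$ for all $\beta$, so the nodal bound of Theorem~\ref{t:mw} holds without any of its extra hypotheses.

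For $\beta\ge\Gr^{7/3}\log^3\Gr$ we have $\Nb\le2\,\Gr^{2/3}$.
This is the power that occurs, with a logarithm, in the attractor dimension estimate of \cite{CFT}.
The next result shows that it cannot be lowered.

\begin{theorem}\label{t:lower}
There is a constant $c_2>0$ with the following property.
Let $n\ge1$ be an integer with $n^3\le c_2\min\{\Gr,\beta\}$.
Then there are a smooth force satisfying \eqref{q:gr} and two solutions of \eqref{q:dwdt}, with $f$, $\w$ and $\ws$ odd in $y$, such that $|\theta(t)|$ is a positive constant and, for all $t$,
\[
   \Proj_{3n}\theta=0,\qquad
   \theta=u_2=0\ \text{ if }\ y\in\tfrac{\pi}{n}\Zahl,\qquad
   u_1=0\ \text{ if }\ y\in\tfrac{\pi}{n}(\Zahl+\tfrac12).
\]
\end{theorem}

\noindent
Every square of side at least $2\pi/n$ meets both families of lines.
So for large $\Gr$ and all $\beta\ge\Gr^{7/3}\log^3\Gr$, both parts of Theorem~\ref{t:main} are sharp up to the value of $c_1$.
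For nodes this concerns the statement about all arrays; it does not rule out a smaller set of specially placed nodes.

The force in Theorem~\ref{t:lower} depends on time.
For steady forces the answer is different.

\begin{theorem}\label{t:steady}
There is a constant $c_3$ such that, if $f_v\in L^2$ is steady, $|f_v|\le\Gr$ and
\[
   \beta\ge c_3\,\Gr^2\log\Gr,
\]
then all solutions of \eqref{q:dwdt} converge exponentially in $L^2$ to a single steady state.
In particular, the empty set of modes or nodes is determining.
\end{theorem}

\noindent
Recall that $M_0\gtrsim\Gr^4$.
Thus, whenever the bounds of \cite{MW} gain more than a factor $c\,(\log\Gr)^{1/2}$ over Theorem~\ref{t:jt}, the true number is zero.
Theorem~\ref{t:steady} also lowers the exponent $9/2$ of \cite{FKM} to $2$.

\section{Near-Resonant Triads}\label{s:triads}

We identify $k\in\Real^2$ with $k_1+\im k_2$.
The Rossby frequency is $\beta\sigma(k)$, where
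\[
   \sigma(k):=k_1/|k|^2=\re(1/k).
\]
A \emph{triad} is a triple $(k,l,m)$ of non-zero vectors in $\Zahl^2$ with $k+l+m=0$.
We denote its largest length by $K_*$, its smallest length by $L_*$, and its detuning by $\Omega:=\sigma(k)+\sigma(l)+\sigma(m)$.
The number $|k\wedge l|=|k_1l_2-k_2l_1|$ is the same for any two members.
For $p,q\in\Real^2$ with $p$, $q$, $p+q\ne0$, we also write
\[
   F(p,q):=\frac1p+\frac1q-\frac1{p+q},\qquad \Omega(p,q):=\re F(p,q).
\]

Convolutions restricted to resonant sets were introduced for rotating fluids by Babin, Mahalov and Nicolaenko \cite{BMN}; see \cite{CS} for near resonances.
Those estimates count the partners of one wavevector.
For Rossby waves this is a question about points on elliptic curves \cite{BH,Ko}.
We count instead the common partners of two wavevectors, in the spirit of the K\H{o}v\'ari--S\'os--Tur\'an theorem \cite{KST}.
The following lemma makes this possible.

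\begin{lemma}\label{l:rect}
For each $\eps\in(0,1)$ there are $\eps'\in(0,\eps]$ and $c_\eps$ with the following property.
Let $K,J>0$ and $0<\delta\le\eps'J/K^2$.
Let $p,p',q,q'\in\Real^2$, with $0<|p|,|p'|\le3K$, and suppose that

\noindent{\rm(i)} $q$, $q'$, $p+q$, $p+q'$, $p'+q$ and $p'+q'$ have lengths in $[\eps K,3K]$;

\noindent{\rm(ii)} $n:=p+q$ and $n':=p'+q'$ lie in the same closed quadrant, and $|n_1|\ge J/4$;

\noindent{\rm(iii)} $|\Omega|\le\delta$ at each of $(p,q)$, $(p,q')$, $(p',q)$ and $(p',q')$.

\noindent Then
\begin{equation}\label{q:rect}
   |p-p'|\,|q-q'|\,\min\{|p|,|p'|\}\le c_\eps\,\delta K^5/J .
\end{equation}
\end{lemma}

\begin{proof}
Constants in this proof depend on $\eps$.
Let $d=p'-p$ and $e=q'-q$, which we may assume non-zero.
In complex notation,
\begin{align*}
   X&:=F(p',q)-F(p,q)=-\frac{d\,q\,(n+p')}{p\,p'\,n\,(n+d)},\\
   Y&:=F(p,q')-F(p,q)=-\frac{e\,p\,(n+q')}{q\,q'\,n\,(n+e)},\\
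   Z&:=F(p',q')-F(p',q)-F(p,q')+F(p,q)=-\frac{d\,e\,(n+n')}{n\,n'\,(n+d)(n+e)}.
\end{align*}
Applying $(a+b)(b+c)(c+a)=(a+b+c)(ab+bc+ca)-abc$ to $p'$, $q'$ and $n$, we obtain the identity
\begin{equation}\label{q:ident}
   H:=-\frac{XY}{Z}=\frac{(n+p')(n+q')(p'+q')}{p'\,q'\,n\,(n+n')}=F(p',q')+F(n,n').
\end{equation}
By (iii), $X$, $Y$ and $Z$ are almost imaginary.
More precisely, $|\re X|$ and $|\re Y|$ are at most $2\delta$, and $|\re Z|\le4\delta$.
The addition formula for the sine gives
\[
   |\re(XY\bar Z)|\le|\re X|\,|Y|\,|Z|+|X|\,|\re Y|\,|Z|+|X|\,|Y|\,|\re Z|.
\]
Dividing by $|Z|$, and bounding $X$, $Y$ and $H$ term by term from the definition of $F$, we find
\[
   |Z|\,|\re H|\le2\delta\,(|X|+|Y|)+4\delta\,|H|\lesssim\delta/\min\{|p|,|p'|\}.
\]
On the other hand, (ii) gives $n_1n_1'\ge0$ and $|n+n'|^2\ge|n|^2+|n'|^2$.
Therefore $|Z|\gtrsim|d|\,|e|/K^3$ and
\[
   |\Omega(n,n')|\ge|n_1|\,\bigl(|n|^{-2}-|n+n'|^{-2}\bigr)\gtrsim J/K^2 .
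\]
If $\eps'$ is small, \eqref{q:ident} now yields $|\re H|\ge|\Omega(n,n')|-\delta\gtrsim J/K^2$, and \eqref{q:rect} follows.
\end{proof}

\begin{lemma}\label{l:tri}
Let $K,L\ge1$ and $\delta>0$, and let $\mathcal{R}$ be the set of triads with $K\le K_*<2K$, $L_*\le L$ and $|\Omega|\le\delta$.
For all non-negative sequences $\sa$, $\sbb$, $\scc$,
\begin{equation}\label{q:tri}
   \sum_{\mathcal{R}}\frac{|k\wedge l|}{KL_*}\,\sa_k\sbb_l\scc_m
   \lesssim\Theta^{1/2}\,\|\sa\|_{\ell^2}\|\sbb\|_{\ell^2}\|\scc\|_{\ell^2},
\end{equation}
where $\Theta:=1+(\delta K^3)^{1/2}+\delta KL^2$.
\end{lemma}

\noindent
Without the restriction on $\Omega$, the usual bound has $L$ in place of $\Theta^{1/2}$.
Thus a full derivative is gained when $\delta\le K^{-3}$.

\begin{proof}
We may assume that $L\le2K$ and that the three norms equal $1$.
Let $w:=|k\wedge l|/(KL_*)\le2$.
We fix a small absolute $\eps\le1/8$ and take $\eps'$ from Lemma~\ref{l:rect}.
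Wherever the smallness of $\eps$ is used below, the constants involved do not depend on it.

\smallskip\noindent\emph{Step 1: reductions.}
To each triad with $w\ne0$ we assign the dyadic number $J\in[1,2K)$ for which $J\le\max\{|k_1|,|l_1|,|m_1|\}<2J$.
Clearing denominators in $\Omega$ gives
\begin{equation}\label{q:Phi}\begin{aligned}
   \Phi(p)&:=|p|^2|q|^2|p+q|^2\,\Omega(p,q)\\
   &\phantom{:}=p_1|q|^2(|q|^2+2p\cdot q)+q_1|p|^2(|p|^2+2p\cdot q).
\end{aligned}\end{equation}
Suppose that $p,q\in\Real^2$ satisfy $0<|p|\le\eps K$, $7K/8\le|q|\le2K$, $|q_1|\le2J$ and $|\Omega(p,q)|\le\delta$.
Then
\begin{equation}\label{q:p1}
   |\Phi(p)|\lesssim\delta|p|^2K^4,\qquad\text{and so}\qquad |p_1|\lesssim\delta|p|^2+J|p|^3/K^3 .
\end{equation}
If $p$ is the shortest member of a triad, then $w\le2|p_1|/|p|+2J/K$.
We use \eqref{q:p1} when $|p|\le\eps K$, and $|p_1|\le2J$ otherwise, to get
\[
   w\lesssim J/K+\delta K .
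\]
The triads with $\delta K^2>\eps'J$ therefore have $w\lesssim\min\{1,\delta K\}\le(\delta K)^{1/2}$.
Their shortest member ranges over at most $cL^2$ vectors.
By Cauchy--Schwarz they contribute at most $c\,(\delta K)^{1/2}L$ to \eqref{q:tri}.

Now fix $J$ with $\delta K^2\le\eps'J$, so that $w\lesssim J/K$.
It is enough to show that the triads in $\mathcal{R}$ with this $J$ satisfy
\begin{equation}\label{q:goal}
   \Bigl(\sum\sa_k\sbb_l\scc_m\Bigr)^2\lesssim(K/J)\,\Theta,
\end{equation}
because $\sum_J(J/K)^{1/2}\lesssim1$.
Let $p$ be a member whose first component is smallest in modulus, and call the others $q$ and $r$.
Then $|q_1|,|r_1|\in[J/2,2J)$.
If $L_*\le\eps K$, then \eqref{q:p1} shows that $p$ is the shortest member.
So there are two types of triads:
\[
   \text{(I)}\ \ \eps K<L_*\le L;\qquad\qquad
   \text{(II)}\ \ |p|\le\min\{L,\eps K\}\ \text{ and }\ |q|,|r|\ge7K/8 .
\]
We split the triads into a bounded number of classes.
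In each class we fix the type, the positions of $p,q,r$ in the triple, and a closed quadrant for each of $q$ and $r$.
We treat one class, and rename the sequences so that the summand is $\sa_p\sbb_q\scc_r$.

\smallskip\noindent\emph{Step 2: common partners.}
By Cauchy--Schwarz in $p$,
\[
   \Bigl(\sum\sa_p\sbb_q\scc_r\Bigr)^2\le\sum\sbb_q\scc_r\,\sbb_{q'}\scc_{r'},
\]
where the last sum runs over pairs $(p,q,r)$, $(p,q',r')$ in the class.
Note that $|q-q'|=|r-r'|$.
Let $R>0$.
If $|q-q'|\le R$, we bound the summand by $\sbb_q^2\scc_r^2+\sbb_{q'}^2\scc_{r'}^2$.
Otherwise we bound it by $\sbb_q^2\sbb_{q'}^2+\scc_r^2\scc_{r'}^2$.
This gives
\begin{equation}\label{q:pairs}
   \Bigl(\sum\sa_p\sbb_q\scc_r\Bigr)^2\lesssim1+R^2+\nu,
\end{equation}
where $\nu$ is the largest number of $p$ that can occur with a given pair $(q,q')$, or a given pair $(r,r')$, at distance greater than $R$.
The roles of $q$ and $r$ are symmetric, so we consider a fixed pair $(q,q')$.

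For type (I), Lemma~\ref{l:rect} confines $p$ to a set of diameter at most $c\,\delta K^4/(JR)$.
With $R^2=\delta K^4/J$, the right-hand side of \eqref{q:pairs} is at most $c\,(1+\delta K^4/J)$.
Since $L>\eps K$, this proves \eqref{q:goal}.

\smallskip\noindent\emph{Step 3: type {\rm(II)}.}
Let $\mathcal{S}$ be the set of $p\in\Real^2$ such that $1\le|p|\le\min\{L,\eps K\}$, $|\Omega(p,q)|\le\delta$, $|\Omega(p,q')|\le\delta$, and both $-p-q$ and $-p-q'$ lie in the quadrant fixed for $r$.
We must count its lattice points.
By \eqref{q:p1},
\begin{equation}\label{q:p1b}
   |p_1|\le c\,\eps J|p|^2/K^2\qquad\text{on }\mathcal{S}.
\end{equation}
In particular $|p_2|\ge|p|/2$ and $|p_1+q_1|\ge J/4$.

Let $p$ and $p'=p+d$ be points of $\mathcal{S}$ with lengths in $[\rho,2\rho]$.
By \eqref{q:Phi} and \eqref{q:p1b},
\[
   \Phi(p')-\Phi(p)=d_1|q|^2(|q|^2+2p'\cdot q)+O(J\rho^2K|d|),
\]
and hence
\[
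   |d_1|\lesssim\delta\rho^2+J\rho^2K^{-3}|d| .
\]
If $d_2=0$, the last term can be absorbed, since $J\rho^2K^{-3}\le2\eps^2$, and we get $|d_1|\lesssim\delta\rho^2$.
In general, Lemma~\ref{l:rect} gives $|d|\lesssim\delta K^5/(J\rho R)$, so that $|d_1|\lesssim\delta\rho^2+\delta K^2\rho/R$.
Let $\mathcal{S}_1$ be the projection of $\mathcal{S}$ onto the $p_1$ axis.
Summing over dyadic $\rho\le L$, we find
\begin{equation}\label{q:area}
   \operatorname{area}\mathcal{S}\lesssim\delta L^3,\qquad
   \operatorname{length}\mathcal{S}_1\lesssim\delta L^2+\delta K^2L/R .
\end{equation}

Next we show that each vertical segment in $\mathcal{S}$ has length at most $c\,(\delta K^4/J)^{1/2}$.
Writing $s=p_2$, we have
\begin{align*}
   \dy_s\Phi&=q_1s^2(4s+6q_2)+4q_1p_1(p_1+q_1)s+2p_1q_2(|q|^2+p_1q_1),\\
   \dy_s^2\Phi&=12\,q_1s\,(s+q_2)+4q_1p_1(p_1+q_1).
\end{align*}
If $|s+q_2|\ge|s|/4$, then \eqref{q:p1b} gives $|\dy_s^2\Phi|\gtrsim Js^2$.
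Otherwise $|q_2|\le2|s|$ and $|4s+6q_2|\ge|s|/2$, and \eqref{q:p1b} gives $|\dy_s\Phi|\gtrsim J|s|^3$.
The segment does not meet $s=0$.
Hence $\rho\le|s|\le2\rho$ on its outer half, for some $\rho$, and $|\Phi|\lesssim\delta\rho^2K^4$ there.
This half splits into at most three intervals, on each of which one of the two lower bounds holds.
The length $\ell\le\rho$ of such an interval satisfies $J\rho^2\ell^2\lesssim\delta\rho^2K^4$ in either case, which proves the claim.

Finally, the sets $\mathcal{S}$ belong to a fixed semialgebraic family, with parameters $q,q',\delta,K,L$.
We use cell decomposition and the monotonicity theorem, which are uniform in such families \cite[Ch.~3]{vdD}.
They show that $\mathcal{S}_1$ and every vertical section of $\mathcal{S}$ are unions of a bounded number of intervals and points.
They also show that the total length $\Lambda(p_1)$ of the section at $p_1$, which is a semialgebraic function, is piecewise monotone with a bounded number of pieces.
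Comparing the sum of $\Lambda$ over $\Zahl$ with its integral, we obtain
\begin{align*}
   \#(\mathcal{S}\cap\Zahl^2)
   &\lesssim\#(\mathcal{S}_1\cap\Zahl)+\sum_{p_1\in\Zahl}\Lambda(p_1)
   \lesssim1+\operatorname{length}\mathcal{S}_1+\operatorname{area}\mathcal{S}+\sup\Lambda\\
   &\lesssim1+\delta K^2L/R+\delta L^3+(\delta K^4/J)^{1/2}.
\end{align*}
We take $R^3=\delta K^2L$ in \eqref{q:pairs}.
Then $R^2=\bigl((\delta K^3)^{1/2}\bigr)^{2/3}(\delta KL^2)^{1/3}\le\Theta$, and \eqref{q:goal} follows.
\end{proof}

\section{Proof: Determining Modes and Nodes}\label{s:main}

We prove both parts of Theorem~\ref{t:main} together.
Non-resonant triads are removed by a cubic correction to the enstrophy.
This is the normal form method of \cite{Sh}, or the differentiation by parts of \cite{BIT}, which was applied to triads with a zonal member in \cite{AW,FKM}.
What remains is controlled by Lemma~\ref{l:tri}.

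Throughout, $t$ is large enough for \eqref{q:apri} to hold for both solutions.
The symbol $\ngl$ stands for any non-negative function whose integral over $[t,t+1]$ tends to zero as $t\to\infty$.
It may depend on all the parameters.
We use the following form of Gronwall's lemma.

\begin{lemma}[\cite{FMTT,JT}]\label{l:gron}
Let $E\ge0$ be locally absolutely continuous, with $\ddt{}E+\alpha E\le\ngl$.
If $\liminf_{t\to\infty}\int_t^{t+1}\alpha>0$ and $\limsup_{t\to\infty}\int_t^{t+1}\max\{-\alpha,0\}<\infty$, then $E(t)\to0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:main}]
\emph{Step 1: the observations.}
All we need from the modes or nodes is that, for some $\eta(t)\to0$,
\begin{equation}\label{q:obs}
   |u|\le\eta+\frac{(\log R)^{1/2}}{\kappa}\,|\theta|+\frac{|\gb\theta|}{\kappa^2R}
   \qquad\text{for all }R\ge\ex .
\end{equation}
For modes this holds with $\eta=|\Proj_\kappa u|$.
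For nodes we use the Brezis--Gallouet inequality \cite{BG} on a square $\square$ of side $2\pi/n$, in the form
\[
   \osc_\square g\lesssim(\log R)^{1/2}\|\gb g\|_{L^2(\square)}+(nR)^{-1}\|\gb^2g\|_{L^2(\square)} .
\]
(Rescale to the unit square, subtract the mean, extend to the plane boundedly in $H^1$ and $H^2$, and split the Fourier integral at $R$.)
Apply this to $u_1$ and $u_2$, square, and sum over the squares.
This gives \eqref{q:obs} with $\kappa=n/c$ and with $\eta$ a multiple of the largest observed value.

It thus suffices to prove that $|\theta|\to0$ when \eqref{q:obs} holds with $\kappa^2\ge c_1'\Nb$, for a large constant $c_1'$.
Put
\[
   \lambda:=\log\Gr,\qquad W:=\Gr+|\gb\w|+|\gb\ws|,\qquad D:=|\gb\theta|+\kappa W|\theta|/\Gr .
\]
Then $\int_t^{t+1}W^2\le33\,\Gr^2$.
Taking $R=\ex$ in \eqref{q:obs} and using $|\theta|^2\le|u|\,|\gb\theta|$, we have
\begin{equation}\label{q:basic}
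   W|\theta|\le\frac{\Gr}{\kappa}D,\qquad |u|\le\eta+\frac{D}{\kappa^2},\qquad
   \kappa^2|\theta|^2\le4|\gb\theta|^2+\kappa^4\eta^2 .
\end{equation}
Taking $R=\Hr$ gives
\begin{equation}\label{q:Q}
   W|u|\,Q\lesssim\frac{\lambda^{1/2}\Gr}{\kappa^2}D^2+\ngl
   \qquad\text{whenever}\quad0\le Q\lesssim\min\{D,\Hr|\theta|\}.
\end{equation}

We shall construct a function $E$ such that
\begin{equation}\label{q:E}
   \tfrac14|\theta|^2\le E\le|\theta|^2,\qquad \ddt{E}+|\gb\theta|^2\le10^{-4}D^2+\ngl .
\end{equation}
By \eqref{q:basic}, this implies
\[
   \ddt{E}+\kappa^2\Bigl(\frac18-8\cdot10^{-4}\,\frac{W^2}{\Gr^2}\Bigr)E\le\ngl,
\]
and Lemma~\ref{l:gron} then completes the proof.

Multiplying \eqref{q:diff} by $\theta$, we get $\frac12\ddt{}|\theta|^2+|\gb\theta|^2=-b(\w,\phi,\theta)$, where
\[
   b(h^1,h^2,h^3):=\int_\Dom\dy(h^2,h^1)\,h^3=\sum_{\text{triads}}(k\wedge l)\,h^1_kh^2_lh^3_m .
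\]
Agmon's inequality and \eqref{q:basic} give
\[
   |b(\w,\phi,\theta)|\lesssim W|\theta|\,|u|^{1/2}|\gb\theta|^{1/2}\lesssim(\Gr/\kappa^2)D^2+\ngl .
\]
So there is a $c_0$ such that $E=\frac12|\theta|^2$ satisfies \eqref{q:E} when $\kappa^2\ge c_0\Gr$.
This is the argument of \cite{JT}.
From now on we assume $\kappa^2<c_0\Gr$.
By taking $c_1'$ large, we can then make both $\Gr/\kappa^3$ and $1/\lambda$ as small as we wish, and ensure that one of the following holds:
\[
   \text{(A)}\ \ \beta\kappa^2\ge\Hr^3;\qquad\qquad\text{(B)}\ \ \beta\kappa^9\ge\Hr^6 .
\]
We call a term \emph{admissible} if its modulus is at most
\[
   c\,\bigl\{(\Gr/\kappa^3)^{1/2}+\lambda^{-1/2}\bigr\}D^2+\ngl .
\]

\smallskip\noindent\emph{Step 2: truncation and correction.}
Let $M:=\Hr/\kappa$.
Then
\begin{equation}\label{q:M}
   M\le\Hr,\qquad M^2\gtrsim\lambda^2\Gr,\qquad M\gtrsim\lambda\kappa .
\end{equation}
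For $h$ of zero mean we have
\begin{equation}\label{q:prod}
   |\Proj_{6M}h|_\WA\lesssim\lambda^{1/2}|\gb h|,\qquad
   \sum_{|k|\le6M}\Bigl(\sum_j|h_j|\,|g_{k-j}|\Bigr)^2\lesssim\lambda\,|\gb h|^2|g|^2 .
\end{equation}
The first bound is Cauchy--Schwarz.
In the second, the terms with $|j|\le M$ are handled by the first bound and Young's inequality, and the others sum to at most $|\gb h|\,|g|/M$ for each $k$.

Let $\Cut$ be the Fourier multiplier whose symbol $\chi_k$ equals $1$ for $|k|\le M$, equals $0$ for $|k|\ge2M$, and is affine in $|k|$ in between.
Set
\[
   g^1:=\Cut\w,\qquad g^2:=\Cut\phi,\qquad g^3:=\Cut\theta,\qquad b_0:=b(g^1,g^2,g^3).
\]
If $\chi_k\chi_l\chi_m\ne1$, then either $|l|>M/2$ or $|l|\le M/2<|m|$.
Since $\sum_{|l|>M/2}|u_l|\lesssim|\gb\theta|/M$, it follows that
\[
   |b(\w,\phi,\theta)-b_0|\lesssim\lambda^{1/2}M^{-1}W|\theta|\,|\gb\theta|\le\lambda^{-1/2}D^2,
\]
which is admissible.

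We now choose
\[
   \gamma:=\beta(K_*+\kappa)/M^2\ \text{ in case (A)},\qquad
   \gamma:=\beta\kappa/M^2\ \text{ in case (B)},
\]
and define the real numbers
\[
   B:=\sum_{\text{triads}}\frac{k\wedge l}{\gamma-\im\beta\Omega}\,g^1_kg^2_lg^3_m,\qquad
   B_0:=\sum_{\text{triads}}\frac{\gamma\,(k\wedge l)}{\gamma-\im\beta\Omega}\,g^1_kg^2_lg^3_m .
\]
Write $\dot g:=\dy_tg+\beta\dy_x\Delta^{-1}g$, so that $\dy_tg_k=\im\beta\sigma(k)g_k+\dot g_k$.
Then
\[
   \ddt{B}=-b_0+B_0+B_1,
\]
where $B_1$ is the sum of the three expressions obtained from $B$ by replacing one $g^i$ with $\dot g^i$.
We take $E:=\frac12|\theta|^2-\zeta B$, with $\zeta(t)\in(0,1]$ specified below.
It satisfies
\begin{equation}\label{q:dE}
   \ddt{E}+|\gb\theta|^2=\bigl(b_0-b(\w,\phi,\theta)\bigr)-(1-\zeta)b_0-\zeta B_0-\zeta B_1-\ddt{\zeta}B .
\end{equation}
To obtain \eqref{q:E}, it remains to show that the last four terms are admissible and that $|\zeta B|\lesssim\lambda^{-1/2}|\theta|^2$.

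\smallskip\noindent\emph{Step 3: the near-resonant term.}
We have $\dot\w=\Delta\w+f-v\cdot\gb\w$ and
\[
   \Delta\theta-\dot\theta=v\cdot\gb\theta+u\cdot\gb\ws=\gb\cdot(v\theta+u\ws)
   =\gb^\perp\!\cdot\gb\cdot(v\otimes u+u\otimes v^\sharp).
\]
These forms, with \eqref{q:apri}, \eqref{q:M} and \eqref{q:prod}, give
\[
   |\dot g^1|\lesssim\Hr W,\qquad |\dot g^3|\lesssim\Hr D,\qquad
   |\gb^{-1}\dot g^3|\lesssim\Hr|\theta|,\qquad |\gb^{-2}\dot g^3|\lesssim\Hr|u| .
\]
Let $\xi$ and $z$ have the Fourier coefficients
\[
   \xi_k:=|g^1_k|+\frac{|\dot g^1_k|}{\Hr|k|},\qquad z_k:=|g^3_k|+\frac{|\dot g^3_k|}{\Hr|k|}\qquad(k\ne0).
\]
These vanish for $|k|\ge2M$.
With $Q:=|\gb z|+\kappa|z|$, we therefore have
\begin{equation}\label{q:yz}
   |\gb\xi|\lesssim W,\quad |\gb^{-1}z|\lesssim|u|,\quad |z|\lesssim|\theta|,\quad Q\lesssim\min\{D,\Hr|\theta|\}.
\end{equation}
In both cases (A) and (B),
\[
   |B_0|\le T:=\sum_{\text{triads}}\mathfrak{h}\,\frac{|k\wedge l|}{|l|^2}\,\xi_kz_lz_m,
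   \qquad\mathfrak{h}:=\min\Bigl\{1,\frac{K_*+\kappa}{M^2|\Omega|}\Bigr\}.
\]

At the cost of a factor $2$, we restrict $T$ to $|l|\le|m|$.
Consider the triads with $K\le K_*<2K$, where $K$ is dyadic.
Then $m$, and at least one of $k$ and $l$, have lengths in $[K/2,2K)$.
In particular $|k|\,|l|\ge KL_*/2$.
Moreover,
\[
   \mathfrak{h}\lesssim\sum_{j\ge0}2^{-j}\,\mathbf{1}\{|\Omega|\le2^j\delta\},\qquad\delta:=2(K+\kappa)/M^2 .
\]
We apply Lemma~\ref{l:tri} with $2^j\delta$ in place of $\delta$, and with $\sa_k=|k|\xi_k$, $\sbb_l=z_l/|l|$ and $\scc_m=z_m$.
The sum over $j$ converges, because $\Theta^{1/2}$ grows at most like $2^{j/2}$.
For the triads with $|l|\le L$, the product of the three norms is thus multiplied by at most a constant times
\[
   1+(K+\kappa)M^{-1/2}+(K+\kappa)L/M .
\]
We use this once for all $|l|\le L_0:=M^{1/2}+M/(K+\kappa)$; at $L=L_0$ the third term equals the sum of the first two.
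We then use it on each dyadic shell $L/2<|l|\le L$ beyond $L_0$.
There the third term dominates, and $z$ occupies at most $c\lambda$ such shells.
Since two of the three sequences are restricted to lengths in $[K/2,2K)$, we can sum over $K$ by Cauchy--Schwarz.
The result is
\[
   T\lesssim|\gb\xi|\,\Bigl\{|\gb^{-1}z|\,|z|+M^{-1/2}|\gb^{-1}z|\,Q+\lambda^{1/2}M^{-1}|z|\,Q\Bigr\}.
\]
By \eqref{q:basic}, \eqref{q:Q} and \eqref{q:yz},
\[
   T\lesssim\bigl\{\Gr/\kappa^3+(\Gr/\kappa^3)^{1/2}+\lambda^{-1/2}\bigr\}D^2+\ngl .
\]
So $T$ and $B_0$ are admissible.

\smallskip\noindent\emph{Step 4: case {\rm(A)}.}
Take $\zeta=1$.
Here $\beta/M^2\ge\Hr$, so that $|\gamma-\im\beta\Omega|^{-1}\le\mathfrak{h}/(\Hr K_*)$.
Hence $|B_1|\le3T$ and
\[
   |B|\le\Hr^{-1}|g^1|\,|\gb g^2|_\WA\,|g^3|\lesssim\lambda^{-1/2}|\theta|^2 .
\]
This proves \eqref{q:E} in case (A).

\smallskip\noindent\emph{Step 5: case {\rm(B)}.}
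Now $\gamma$ is a constant, and $\gamma\ge M^4/\kappa^2$.
It need not dominate the advection terms, so we use the fact that all three factors are carried by the same flow.
Let $\mathsf{S}_s$ be the multiplier $\ex^{\im s\beta\sigma(k)}$.
Then
\begin{equation}\label{q:Bint}
   B=\int_0^\infty\ex^{-\gamma s}\,b(\mathsf{S}_sg^1,\mathsf{S}_sg^2,\mathsf{S}_sg^3)\,\mathrm{d}s,
\end{equation}
and similarly for $B_1$.
We shall use
\begin{equation}\label{q:bA}
   |b(h^1,h^2,h^3)|\le\min\bigl\{|\gb h^1|\,|\gb h^2|_\WA,\ |\gb h^1|_\WA|\gb h^2|\bigr\}\,|h^3|,
\end{equation}
in which all the norms are preserved by $\mathsf{S}_s$.

Put $V:=\Proj_{4M}v$, $r^i:=\dot g^i+V\cdot\gb g^i$ and $\mathcal{C}g:=V\cdot\gb\Cut g-\Cut(v\cdot\gb g)$.
The coefficient $(\mathcal{C}g)_k$ vanishes for $|k|>6M$.
Since $v_j\cdot j=0$ and $|\chi_k-\chi_{k-j}|\le|j|/M$, it is bounded by $6\sum_j|\w_j|\,|g_{k-j}|$.
Furthermore,
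\begin{align*}
   r^1&=\Cut(\Delta\w+f)+\mathcal{C}\w,\qquad
   r^3=\Cut(\Delta\theta-u\cdot\gb\ws)+\mathcal{C}\theta,\\
   \Delta r^2&=r^3+\gb\cdot\bigl((\gb V+\gb V^{\mathsf T})\gb g^2\bigr).
\end{align*}
With $\Gamma:=M^2+\lambda^{1/2}W\lesssim M^2W/\Gr$, it follows from \eqref{q:prod} that
\[
   |\gb r^1|\lesssim\Gamma W,\qquad|\gb r^2|_\WA\lesssim\lambda^{1/2}\Gamma|\theta|,\qquad|r^3|\lesssim\Gamma|\theta| .
\]
By \eqref{q:bA}, \eqref{q:basic} and \eqref{q:M}, the contribution of the $r^i$ to $B_1$ is at most a constant times
\begin{equation}\label{q:rterms}
   \gamma^{-1}\lambda^{1/2}\,\Gamma W|\theta|^2\lesssim\lambda^{1/2}(\Gr/M^2)D^2\lesssim\lambda^{-3/2}D^2 .
\end{equation}

We turn to the terms $-V\cdot\gb g^i$.
The Jacobi identity gives
\[
   b(V\!\cdot\!\gb h^1,h^2,h^3)+b(h^1,V\!\cdot\!\gb h^2,h^3)+b(h^1,h^2,V\!\cdot\!\gb h^3)
   =\int_\Dom V\!\cdot\!\gb\bigl(\dy(h^2,h^1)h^3\bigr)=0 .
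\]
Taking $h^i=\mathsf{S}_sg^i$, we may replace the three factors $-\mathsf{S}_s(V\cdot\gb g^i)$ by the commutators $\mathcal{K}_sg^i:=V\cdot\gb\mathsf{S}_sg^i-\mathsf{S}_s(V\cdot\gb g^i)$.
Now
\[
   |\sigma(k)-\sigma(k-j)|\le\frac{|j|}{|k|\,|k-j|},\qquad|v_j\cdot k|\le|v_j|\min\{|k|,|k-j|\},
\]
and therefore
\[
   |(\mathcal{K}_sg)_k|\le s\beta\sum_{|j|\le4M}\frac{|\w_j|\,|g_{k-j}|}{\max\{|k|,|k-j|\}} .
\]
Let $W_0:=|\gb\Proj_{4M}\w|\le\min\{W,8M\Gr\}$.
By \eqref{q:prod},
\[
   |\gb\mathcal{K}_sg^1|_\WA\lesssim s\beta\lambda W_0^2,\qquad
   |\gb\mathcal{K}_sg^2|_\WA\lesssim s\beta\lambda W_0|u|,\qquad
   |\mathcal{K}_sg^3|\lesssim s\beta\lambda^{1/2}W_0|u| .
\]
We insert these in \eqref{q:bA}, integrate in $s$, and apply \eqref{q:Q} with $Q=\kappa W_0|\theta|/\Gr$.
The contribution to $B_1$ is at most a constant times
\[
   \frac{\beta\lambda}{\gamma^2}\,W_0^2|u|\,|\theta|
   \lesssim\frac{\beta\lambda^{3/2}\Gr^2}{\gamma^2\kappa^3}D^2+\ngl
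   =\lambda^{-1/2}\frac{\Hr^6}{\beta\kappa^9}D^2+\ngl .
\]
By (B), we conclude that $B_1$ is admissible.

Finally, take $\zeta:=(1+|\gb g^1|/M^2)^{-1}$.
From \eqref{q:Bint} and \eqref{q:bA} we have $|b_0|+\gamma|B|\lesssim\lambda^{1/2}|\gb g^1|\,|\theta|^2$.
Hence
\begin{align*}
   |\zeta B|&\lesssim\lambda^{1/2}(\kappa/M)^2|\theta|^2\lesssim\lambda^{-3/2}|\theta|^2,\\
   (1-\zeta)|b_0|&\lesssim\lambda^{1/2}M^{-2}W^2|\theta|^2\le\lambda^{-3/2}D^2 .
\end{align*}
The equation $\dot g^1+V\cdot\gb g^1=r^1$ gives, for almost all $t$,
\[
   \Bigl|\ddt{\zeta}\Bigr|\,|\gb g^1|\le\Bigl|\ddt{}|\gb g^1|\Bigr|
   \le|\gb r^1|+|\gb V|_\WA|\gb g^1|\lesssim\Gamma W .
\]
So the last term of \eqref{q:dE} is also bounded as in \eqref{q:rterms}.
This proves \eqref{q:E} in case (B).
\end{proof}

\section{Proof: Lower Bound}\label{s:lower}

The example rests on the instability of a Rossby wave to a resonant pair, a classical mechanism \cite{Gi}.
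We use the triad $(3,11)+(13,-13)=(16,-2)$, one of the integer resonances classified in \cite{BH,Ko}.
What matters is that the amplitude needed to overcome viscosity stays bounded as $\beta\to\infty$.

\begin{proof}[Proof of Theorem \ref{t:lower}]
If $\w$ solves \eqref{q:dwdt} with parameters $(\Gr,\beta)$, then $n^2\w(nx,ny,n^2t)$ solves it with parameters $(n^3\Gr,n^3\beta)$.
It is therefore enough to treat $n=1$, for all $\beta$ larger than an absolute constant, with a force bounded independently of $\beta$.

Let $\psi_0:=\cos16x\,\sin2y$, so that $\Delta\psi_0=-260\,\psi_0$.
The wave
\[
   \w_A:=-260A\,\psi_0(x+\beta t/260,y)
\]
solves \eqref{q:dwdt} with $f=-\Delta\w_A$.
In the frame moving with the wave, the linearised equation is $\dy_t\vartheta=(\mathcal{L}_A+3\im\beta/260)\vartheta$, where
\[
   \mathcal{L}_A:=\Delta+\im\beta\mathcal{D}+A\mathcal{B},\qquad
   \mathcal{B}\vartheta:=-\dy\bigl(\psi_0,(1+260\Delta^{-1})\vartheta\bigr),
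\]
and $\mathcal{D}$ is the multiplier $\sigma(k)-(k_1+3)/260$.
We work in the invariant subspace of $L^2$ spanned by $\ex^{\im k_1x}\sin k_2y$, with $k_1\equiv3\pmod{16}$ and $k_2>0$ odd.

The symbol of $\mathcal{D}$ vanishes when $|k|^2=260k_1/(k_1+3)$.
For admissible $k_1$ with $|k_1|\ge19$, the right-hand side is at most $290<19^2$.
So $\ker\mathcal{D}$ is spanned by
\[
   e_1=\ex^{3\im x}\sin11y\quad(|k|^2=130),\qquad e_2=\ex^{-13\im x}\sin13y\quad(|k|^2=338).
\]
Let $\Pi$ be the orthogonal projection onto this kernel.
The operator $\dy(\psi_0,\cdot)$ is skew-symmetric, and the coefficient of $e_2$ in $\dy(\psi_0,e_1)$ is $-91\im/2$.
The operator $1+260\Delta^{-1}$ multiplies $e_1$ by $-1$ and $e_2$ by $3/13$.
Hence the matrix of $\Pi(\Delta+A\mathcal{B})\Pi$ has diagonal entries $-130$ and $-338$, and the product of its off-diagonal entries is $\frac3{13}(91A/2)^2$.
We fix an absolute $A_0$ for which its determinant is negative.
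It then has one negative eigenvalue and one positive eigenvalue $z_0$.

On the disc $|z-z_0|\le z_0/2$, consider the analytic family
\[
   \mathcal{F}_\beta(z):=I-A_0\mathcal{B}\,(z-\Delta-\im\beta\mathcal{D})^{-1}
\]
of compact perturbations of the identity.
The symbol of the resolvent is bounded by $|k|^{-2}$.
For each $k$ outside $\ker\mathcal{D}$, it tends to zero as $\beta\to\infty$.
Since $\mathcal{B}$ has order one, $\mathcal{F}_\beta(z)$ converges in norm, uniformly on the disc, to $I-A_0\mathcal{B}(z-\Delta)^{-1}\Pi$.
This limit is invertible except at $z_0$.
Suppose that $\mathcal{F}_\beta$ were invertible on the whole disc for arbitrarily large $\beta$.
The inverses would be uniformly bounded on the boundary circle, hence also at $z_0$ by the maximum principle, and the limit would be invertible at $z_0$.
This contradiction shows that $\mathcal{L}_{A_0}$ has an eigenvalue with positive real part for all large $\beta$.

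Fix such a $\beta$.
For $0\le A\le A_0$, the operators $\mathcal{L}_A$ are first-order perturbations of $\Delta$.
They have compact resolvent, their eigenvalues depend continuously on $A$, and those with $\re z\ge-1$ stay in a bounded set.
All eigenvalues of $\mathcal{L}_0$ have real part at most $-10$.
So $\mathcal{L}_A$ has a purely imaginary eigenvalue for some $A\in(0,A_0)$.

Let $\vartheta$ be the real part of the corresponding smooth solution of the linearised equation, written in the original frame.
Its zonal wavenumbers lie in the two distinct classes $\pm3$ modulo $16$, so $|\vartheta(t)|$ is a positive constant.
We scale $\vartheta$ so that $|\gb^{-1}\dy(\Delta^{-1}\vartheta,\vartheta)|\le1$ for all $t$.
Then $\w=\w_A+\vartheta$ and $\ws=\w_A-\vartheta$ both solve \eqref{q:dwdt} with
\[
   f=-\Delta\w_A+\dy(\Delta^{-1}\vartheta,\vartheta),
\]
and $|\gb^{-1}f|$ is bounded by an absolute constant.
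Their difference $2\vartheta$ contains only terms $\ex^{\im k_1x}\sin k_2y$ with $|k_1|\ge3$ and $k_2$ odd.
This gives all the stated properties.
\end{proof}

\section{Proof: Steady Forces}\label{s:steady}

We first show that a steady state is nearly zonal.
We then prove that it attracts every solution, using a combination of energy and weighted enstrophy of the kind introduced by Arnold \cite{Ar}.

\begin{proof}[Proof of Theorem \ref{t:steady}]
Put $\alpha:=\Gr/\beta$ and $\eps:=\Gr/\beta^{1/2}\le1$, so that $\alpha\Gr=\eps^2$.
Galerkin approximation and Brouwer's theorem give a steady solution $\w$ with $|\gb\w|\le\Gr$.
Let a tilde denote the result of subtracting the $x$-average, and write $v=(U(y),0)+\tilde v$.
Since $|U''|\le\Gr$, we have $\|U\|_{L^\infty}+\|U'\|_{L^\infty}\le c_4\Gr$.

The non-zonal part of the steady equation reads
\[
   \beta\,\dy_x\tilde\psi=\Delta\tilde\w+\tilde f
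   -\dy_x\gb\cdot(U\gb\tilde\psi-\tilde\psi\gb U)-\gb\cdot\widetilde{(\tilde v\tilde\w)} .
\]
On non-zonal functions, $\dy_x^{-1}$ has norm at most $1$.
Agmon's inequality and interpolation give $|\tilde v\tilde\w|\lesssim|\tilde v|\,|\gb\tilde\w|\le\Gr|\tilde v|$.
Hence $\beta|\gb^{-1}\tilde\psi|\lesssim\Gr\,(1+|\tilde v|)$, and
\[
   |\tilde v|^2\le|\gb^{-1}\tilde\psi|\,|\gb\tilde\w|\lesssim\eps^2(1+|\tilde v|).
\]
It follows that
\begin{equation}\label{q:vt}
   |\tilde v|\lesssim\eps .
\end{equation}

Let $\ws$ be any solution, and take $t$ so large that $|\ws|\le2\Gr$.
The weight $a(y):=(2c_4\Gr-U(y))/\beta$ is comparable to $\alpha$, and $|a'|\lesssim\alpha$ pointwise.
We multiply \eqref{q:diff} by $a\theta-\phi$ and use $v^\sharp\cdot\gb\phi=v\cdot\gb\phi$.
This gives
\begin{align*}
   \frac12\ddt{}\Bigl(|u|^2+\int a\theta^2\Bigr)&+|\theta|^2+\int a\,\gb\theta\cdot\gb\theta
   =-\int(U+\beta a)\,\theta\,\dy_x\phi\\
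   &-\int\theta\,\tilde v\cdot\gb\phi-\int a'\theta\,\dy_y\theta+\frac12\int a'v_2^\sharp\theta^2-\int a\theta\,u\cdot\gb\w .
\end{align*}
The first integral on the right vanishes, because $U+\beta a$ is constant.

For the others we use the following bound for functions of zero mean:
\[
   |gh|\lesssim|\gb g|\,\bigl((\log\beta)^{1/2}|h|+\beta^{-1}|\gb h|\bigr).
\]
It follows by estimating $\Proj_\beta g$ in $L^\infty$, and $g-\Proj_\beta g$ and $h$ in $L^4$ by Ladyzhenskaya's inequality.
With $\mathcal{E}:=|\theta|^2+\alpha|\gb\theta|^2$ and \eqref{q:vt}, the four remaining integrals are bounded, in order, by constants times
\begin{align*}
   &|\theta|\,|\tilde v\cdot\gb\phi|\lesssim\eps(\log\beta)^{1/2}\mathcal{E},
   &&\alpha|\theta|\,|\gb\theta|\le\eps\,\mathcal{E},\\
   &\alpha|\theta|\,|v^\sharp\theta|\lesssim\eps^2(\log\beta)^{1/2}\mathcal{E},
   &&\alpha\Gr\,|u\theta|\lesssim\eps^2(\log\beta)^{1/2}\mathcal{E}.
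\end{align*}
For $\beta\ge c_3\Gr^2\log\Gr$, the number $\eps^2\log\beta=\Gr^2\log\beta/\beta$ can be made as small as we wish by taking $c_3$ large.
These terms are then absorbed on the left, and we obtain
\[
   \ddt{}\Bigl(|u|^2+\int a\theta^2\Bigr)+c\,\mathcal{E}\le0
\]
with $c>0$.
By Poincar\'e's inequality, $|u|^2+\int a\theta^2\lesssim\mathcal{E}$.
Hence $|\theta(t)|$ decays exponentially.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} M.~A.~H. Al-Jaboori and D.~Wirosoetisno, \emph{Navier--Stokes equations on the $\beta$-plane}, Discrete Contin. Dyn. Syst. Ser. B \textbf{16} (2011), 687--701.

\bibitem{Ar} V.~I. Arnold, \emph{Conditions for nonlinear stability of stationary plane curvilinear flows of an ideal fluid}, Dokl. Akad. Nauk SSSR \textbf{162} (1965), 975--978.

\bibitem{BIT} A.~V. Babin, A.~A. Ilyin and E.~S. Titi, \emph{On the regularization mechanism for the periodic Korteweg--de Vries equation}, Comm. Pure Appl. Math. \textbf{64} (2011), 591--648.

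\bibitem{BMN} A.~Babin, A.~Mahalov and B.~Nicolaenko, \emph{Global regularity of 3D rotating Navier--Stokes equations for resonant domains}, Indiana Univ. Math. J. \textbf{48} (1999), 1133--1176.

\bibitem{BG} H.~Brezis and T.~Gallouet, \emph{Nonlinear Schr\"odinger evolution equations}, Nonlinear Anal. \textbf{4} (1980), 677--681.

\bibitem{BH} M.~D. Bustamante and U.~Hayat, \emph{Complete classification of discrete resonant Rossby/drift wave triads on periodic domains}, arXiv:1210.2036.

\bibitem{CS} B.~Cheng and Z.~N. Sakellaris, \emph{Near resonance approximation of rotating Navier--Stokes equations}, arXiv:2110.04927.

\bibitem{CFT} P.~Constantin, C.~Foias and R.~Temam, \emph{On the dimension of the attractors in two-dimensional turbulence}, Physica D \textbf{30} (1988), 284--296.

\bibitem{vdD} L.~van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge Univ. Press, 1998.

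\bibitem{FKM} A.~Farhat, A.~Kumar and V.~R. Martinez, \emph{Upper bounds on the dimension of the global attractor of the 2D Navier--Stokes equations on the $\beta$-plane}, arXiv:2409.02868.

\bibitem{FMTT} C.~Foias, O.~P. Manley, R.~Temam and Y.~M. Treve, \emph{Asymptotic analysis of the Navier--Stokes equations}, Physica D \textbf{9} (1983), 157--188.

\bibitem{FP} C.~Foias and G.~Prodi, \emph{Sur le comportement global des solutions non-stationnaires des \'equations de Navier--Stokes en dimension 2}, Rend. Sem. Mat. Univ. Padova \textbf{39} (1967), 1--34.

\bibitem{FT} C.~Foias and R.~Temam, \emph{Determination of the solutions of the Navier--Stokes equations by a set of nodal values}, Math. Comp. \textbf{43} (1984), 117--133.

\bibitem{Gi} A.~E. Gill, \emph{The stability of planetary waves on an infinite beta-plane}, Geophys. Fluid Dyn. \textbf{6} (1974), 29--47.

\bibitem{JT} D.~A. Jones and E.~S. Titi, \emph{Upper bounds on the number of determining modes, nodes, and volume elements for the Navier--Stokes equations}, Indiana Univ. Math. J. \textbf{42} (1993), 875--887.

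\bibitem{Ko} G.~S. Kopp, \emph{The arithmetic geometry of resonant Rossby wave triads}, arXiv:1605.04637.

\bibitem{KST} T.~K\H{o}v\'ari, V.~T. S\'os and P.~Tur\'an, \emph{On a problem of K.~Zarankiewicz}, Colloq. Math. \textbf{3} (1954), 50--57.

\bibitem{MW} N.~Miyajima and D.~Wirosoetisno, \emph{Navier--Stokes equations on the $\beta$-plane: determining modes and nodes}, Physica D \textbf{386--387} (2019), 31--37; arXiv:1802.08644.

\bibitem{Sh} J.~Shatah, \emph{Normal forms and quadratic nonlinear Klein--Gordon equations}, Comm. Pure Appl. Math. \textbf{38} (1985), 685--696.

\end{thebibliography}

\end{document}
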